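\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cT}{{\cal T}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\im}{{\rm Im}\,}
\begin{document}

\title{Backscattering of Quantum Hall Edge Waves with Unscreened Coulomb Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transmission of collective excitations through a long quantum Hall strip with a random inter-edge capacitance, keeping the Coulomb tail of the interaction and all orders in the disorder. We prove a bound on the mean transmission that is uniform down to zero frequency, and find the low-frequency limit exactly. It follows that the thermal conductance of a strip of length $L$ is self-averaging and behaves as $\sqrt{\ln L/L}$, with an explicit coefficient.
\end{abstract}

\maketitle

The low-energy excitations of a quantum Hall liquid are density waves running along its boundary \cite{Wen}. In a narrow strip the waves on the two sides move in opposite directions and feel each other's electric field. Oreg and Finkel'stein \cite{OF} pointed out that an inhomogeneity of this coupling reflects the waves even if no electron can cross the strip. They calculated the transmission of a step and of a constriction for a contact interaction. For rough boundaries they found, in the Born approximation, a scattering rate proportional to $\omega^2$. Reflection by an interacting region has since been seen in time-resolved measurements \cite{Kamata}. It leaves the dc conductance quantized, but it limits the flow of heat.

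Multiple scattering is well understood when the interaction is local. The waves are localized on a length $\xi\propto\omega^{-2}$ \cite{GR}, and the thermal conductance falls as $L^{-1/2}$ \cite{FHK,BPM}. For the closely related chain of random masses this law is a theorem \cite{RG,AH}. The proofs use $2\times2$ transfer matrices, which do not exist for the Coulomb interaction. It enters the wave equation as a coupling $\propto|x-y|^{-3}$, so that a wave can jump over any obstacle. Heat transport in disordered chains with power-law couplings has been studied numerically \cite{Zhou}. Localization was proved for fast power laws in Ref.~\cite{JM}, and Jiang and Shi have recently established it for the Anderson model with power-law hopping at every disorder strength \cite{JS}. Localization for a fixed random operator does not, however, determine the heat current. The effective disorder vanishes with the frequency, and the heat is carried by the waves with $\xi\sim L$. One needs their transmission, together with a bound that sets in at $L\sim\xi$ and whose constants do not deteriorate as $\omega\to0$. To our knowledge neither has been obtained for the Coulomb interaction.

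Here we obtain both, without assuming that the disorder is weak, and deduce the exact asymptotics of the thermal conductance. Contact, gate-screened and unscreened interactions are treated together.

We take one mode on each edge, filling factor $\nu=1$, and $\hbar=k_B=1$. The bilinear Hamiltonian of Ref.~\cite{OF} contains an intra-edge kernel $V$, taken equal on the two edges, and an inter-edge kernel $U$. In terms of the combinations $\rho_\pm=(\rho_u\pm\rho_l)/\sqrt2$ of the edge densities, the Hamiltonian and the equations of motion are
\begin{equation}
H=\frac12\sum_\pm\int\rho_\pm(x)\,(V\pm U)(x,y)\,\rho_\pm(y)\,dx\,dy,\qquad
\partial_t\rho_\pm=-\frac1{2\pi}\partial_x(V\mp U)\rho_\mp .
\label{H}
\end{equation}
The Coulomb tails cancel in $V-U$, whose inverse is proportional to the capacitance between the edges per unit length. We model rough boundaries by $V-U=V_-\delta(x-y)/[1+w(x)]$ with random $w$. The kernel $V+U$ is dominated at long wavelengths by the Coulomb logarithm. We take it to be translation invariant, with Fourier transform $V_+(q)$. As a short-distance cutoff we use a lattice whose spacing, the size $L_{int}$ of an inhomogeneity, is our unit of length. The voltage between the edges, $\psi\propto(V-U)\rho_-$, then obeys
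\begin{equation}
\Omega^2(\hat q)\,\psi=\omega^2(1+w_x)\,\psi,\qquad
\Omega^2(q)=\frac{V_-V_+(q)}{\pi^2}\sin^2\frac q2\equiv q^2v^2(q),\qquad |q|\le\pi .
\label{wave}
\end{equation}

We assume that $\Omega^2$ is even, periodic and smooth except at $q=0$, that $(\Omega^2)'/\sin q$ is positive on $(0,\pi]$, and that
\begin{equation}
q^n v^{(n)}(q)/v(q)\to0\qquad(q\to0,\quad n=1,\dots,4).
\label{slow}
\end{equation}
The unscreened interaction in a medium with dielectric constant $\kappa$ gives $V_+=V_0-(4e^2/\kappa)\ln|2\sin(q/2)|$. It satisfies these conditions if $V_0>(2e^2/\kappa)(1+\ln4)$.

The $w_x$ vanish outside the sample $1\le x\le N$, where $N=L/L_{int}$. Inside it they are independent, identically distributed, bounded and larger than $-1$, with mean zero and variance $\sigma^2$. Their probability density $\cal P$ is absolutely continuous on the real line, with ${\cal P}(0)>0$ and $\int{\cal P}'^2/{\cal P}<\infty$. The leads carry the same interaction as the sample.

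Let $T(k)$ be the transmission coefficient at the frequency $\omega=\Omega(k)$. It will be shown that for every $\epsilon>0$, all $N$ and all $0<k<\pi$,
\begin{equation}
\av{T(k)}\le \frac{C_\epsilon}{\cos(k/2)}\,(k^2N)^{-1+\epsilon}.
\label{bound}
\end{equation}
If $k\to0$ at fixed $N/\xi$, where $\xi=4/(\sigma k)^2$, then $T$ has the same limiting distribution as for a contact interaction. In particular,
\begin{equation}
\av{T}\to {\cal F}(N/\xi),\qquad
{\cal F}(\varsigma)=2\pi\int_0^\infty\frac{\lambda\sinh\pi\lambda}{\cosh^2\pi\lambda}\,e^{-(\lambda^2+1/4)\varsigma}\,d\lambda .
\label{limit}
\end{equation}
Finally, at any fixed positive temperature and for $N\to\infty$, the thermal conductance $K$ satisfies
\begin{equation}
\frac{\sigma\sqrt N}{v(N^{-1/2})}\,K\;\to\; c_0=\frac1{\sqrt\pi}\int_0^\infty\frac{du}{(1+u^2)^{3/2}\cosh(\pi u/2)},
\label{heat}
\end{equation}
both on average and in probability. The derivation has two parts. On lengths of order $\xi$ we compare Eq.~(\ref{wave}) with a local equation. We then reach arbitrary lengths by an induction on scales, in which the Coulomb tail is kept at every step.

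We first collect some elementary estimates. Fix $0<\epsilon\le1/8$. The positive constants $C$ and $c$ may depend on $\epsilon$, $\Omega$ and $\cal P$, but not on $k$ or on the lengths involved, unless indicated. We write $\|\cdot\|$ for the $\ell^2$ and operator norms, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, and $\chi_J$ for the indicator of a set $J$. Further, $\|\phi\|_J=\|\chi_J\phi\|$, and $\|\phi\|_{(\ell)}$ is the supremum of $\|\phi\|_J$ over intervals of $\ell$ sites. If $I$ has $\ell$ sites, $nI$ is the concentric interval of $n\ell$ sites. Define
\begin{equation}
h_0=\frac{\Omega^2(\hat q)}{\Omega^2(k)}-1,\quad h=h_0-w,\quad S=\frac1{2+h_0},\quad A=\frac1{2+w}-S,\qquad hS=(2+w)A .
\label{ops}
\end{equation}
The wave equation $h\psi=0$ is equivalent to $A\phi=0$, with $\phi=(2+w)\psi$.

By Eq.~(\ref{slow}), $v(q)/v(k)\le C\max(q/k,k/q)^{\epsilon/2}$ for $0<q,k\le\pi$. Subtract from $S(q)$ a smooth bump of width $k$ that equals one near $q=0$. For $n\le4$ the $n$th derivative of the remainder is at most $C|q|^{-n}\min(|q|/k,k/|q|)^{2-\epsilon}$. Split the remainder smoothly into dyadic shells $|q|\sim q_j$. Integration by parts shows that each shell contributes at most $Cq_j\min(q_j/k,k/q_j)^{2-\epsilon}(1+q_j|x|)^{-4}$ to the kernel. Summation gives
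\begin{equation}
|S_x|\le Ck\,(1+k|x|)^{-3+\epsilon}.
\label{kernel}
\end{equation}
In the same way the kernel of $\Omega^2$ is $O(|x|^{-3+\epsilon})$.

Let $k\ell\ge1$, and let $\theta$ be a trapezoid of height one and total length at most $65\ell$, with linear ramps on two intervals $I_\pm$ of $\ell$ sites. We have $([S,\theta]\phi)_x=\sum_rS_r(\theta_{x-r}-\theta_x)\phi_{x-r}$. Separating $|r|<\ell/2$ from $|r|\ge\ell/2$, we find
\begin{equation}
\|[S,\theta]\phi\|\le C(k\ell)^{-1}\|\phi\|_{3I_-\cup3I_+}+C(k\ell)^{-2+\epsilon}\|\phi\|_{(\ell)} .
\label{cut}
\end{equation}
On the sites at distance $\ell/2$ or more from the ramps only the second term is needed.

We now introduce the local problem. The nearest-neighbor operator
\begin{equation}
h_1=\frac{\cos k-\cos\hat q}{\mu\sin k},\qquad \mu=\frac1{h_0'(k)},
\end{equation}
has the same zeros $q=\pm k$ and the same slopes there as $h_0$. Here $ck\le\mu\le Ck/\cos(k/2)$, and $\mu/k\to1/2$ as $k\to0$. The difference $g=1/h_0-1/h_1$ has no poles and describes the near field of a source. As $k\to0$, both symbols tend to $(q/k)^2-1$, uniformly for bounded $q/k$, and together with two derivatives near $|q|/k=1$. Hence $g\to0$ uniformly for bounded $q/k$. For large $|q|/k$ we have $|g|\le C|k/q|^{7/4}$. Away from $k=0$ the function $g$ stays bounded, also as $k\to\pi$, because $\Omega^2$ is a smooth function of $\cos q$ with nonzero derivative for $q\ne0$. Thus $\|g\|\le C$ for all $k$.

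It is convenient to majorize $g$ by an operator of finite range. Put $\Gamma_x=\sum_{j\ge0}2^{-3j/4}n_j^{-1}(1-|x|/n_j)_+$, with $n_j=\lceil2^{-j}/k\rceil$. This kernel vanishes for $|x|>1/k$, and $\sum_x\Gamma_x\le C$, $\sum_x\Gamma_x^2\le Ck$. Each triangle $n_j^{-1}(1-|x|/n_j)_+$ has a nonnegative Fourier transform, which is at least $4/\pi^2$ for $|q|\le\pi/n_j$. Therefore $\Gamma(q)\ge c(1+|q|/k)^{-3/4}$, and
\begin{equation}
|g(q)|\le\delta_k\,\Gamma^2(q),\qquad \delta_k\to0\quad(k\to0).
\label{near}
\end{equation}

The outgoing Green's function of $h_0$ is $G_0=i\mu e^{ik|x-y|}+g$. The scattering state is defined by $\psi=e^{-ikx}+G_0w\psi$. This is a finite linear system whose determinant is a nonzero polynomial in the $w_x$, so it is solvable with probability one. The function $\psi-gw\psi$ equals $te^{-ikx}$ to the left of the sample and $e^{-ikx}+r_0e^{ikx}$ to the right, and $T=|t|^2$. For any $\theta$ that rises from $0$ to $1$ over a finite interval,
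\begin{equation}
\frac T\mu=\im\sum_{x,y}\bar\phi_x\,S_{x-y}\,\phi_y\,(\theta_x-\theta_y),\qquad\phi=(2+w)\psi .
\label{flux}
\end{equation}
Indeed, the sum converges absolutely, and it is independent of $\theta$ because $\bar\phi_x(S\phi)_x$ is real. Moving the step to $-\infty$ gives $-4TS'(k)=T/\mu$. Moving it to $+\infty$ shows that $T+|r_0|^2=1$.

Next we show that the near field is negligible on short segments. Let $k$ be small, and let $w$ vanish outside an interval $\Lambda$. Divide $\Lambda$ into blocks with lengths between $b$ and $2b$, where $b\ge1/k$. Let $u$ be either a square-summable function, with $f=hu$, or the scattering state, with $f=0$. For $F=wu+f$ we can write
\begin{equation}
u=\varphi+\Gamma z,\qquad h_1\varphi=F,\qquad \Gamma z=gF,\qquad \|z\|\le\delta_k\|\Gamma F\| .
\label{split}
\end{equation}
Let $R_{xy}=-2\mu\sin k(x-y)$ if $x>y$ lie in the same block, and $R_{xy}=0$ otherwise. In each block this is the one-sided Green's function of $h_1$. Hence $\varphi=p+RF$ on $\Lambda$, where $p$ is a combination of $e^{\pm ikx}$ in each block. Solving for $wu$ we get, on $\Lambda$,
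\begin{equation}
wu=\cT(p+Rf+\Gamma z),\qquad u=(1+R\cT)(p+Rf+\Gamma z),\qquad \cT=w+wRw+\cdots .
\label{volterra}
\end{equation}
The series terminates, and $\cT$ is a direct sum of block matrices $\cT_B$.

Let $P$ be the orthogonal projector onto the functions of the form $p$. The rows and columns of the three operators $M=P,\Gamma,R$ have norms at most $Cm(M)$, where
\[
m(P)=b^{-1/2},\qquad m(\Gamma)=k^{1/2},\qquad m(R)=kb^{1/2}.
\]
We call a block $\gamma$-regular if $\|M\cT_BM'\|\le\gamma\, m(M)m(M')/k$ for all nine pairs $M,M'$. The term of order $j$ in $M\cT_BM'$ is a sum over $x_1>\dots>x_j$ of $w_{x_1}\cdots w_{x_j}$ times a nonrandom operator, whose Hilbert--Schmidt norm is at most $C^jk^{j-1}m(M)m(M')$. For martingale differences $d_i$ in a Hilbert space, Burkholder's inequality \cite{Burk} gives $\|\sum d_i\|_{L^n}^2\le C_n\sum\|d_i\|_{L^n}^2$ for $n\ge2$. Applying it $j$ times, we bound the $L^n$ norm of this term by $C_n^jk^{j-1}m(M)m(M')(b^j/j!)^{1/2}$. Summation over $j$ and Markov's inequality yield
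\begin{equation}
\Pr(B\text{ is not $\gamma$-regular})\le C_n\,(k^2b/\gamma^2)^{n/2}
\label{irregular}
\end{equation}
for every $n\ge2$. The constant depends also on an upper bound for $k^2b$.

Suppose that all blocks are $\gamma$-regular. Since $\Gamma$ connects only neighboring blocks, the block estimates add in squares up to a constant factor, and Eq.~(\ref{volterra}) gives
\[
\|\Gamma F\|\le C\|f\|+C\gamma\left[(kb)^{-1/2}\|p\|+(kb)^{1/2}\|f\|+\|z\|\right].
\]
We insert this into Eq.~(\ref{split}). When $C\gamma\delta_k\le1/2$, the term with $\|z\|$ can be absorbed on the left. Using also $\|(1+R\cT)\Gamma\|\le C_\gamma(kb)^{1/2}$, we arrive at
\begin{equation}
(kb)^{1/2}\|z\|+\|u-(1+R\cT)(p+Rf)\|_\Lambda\le C_\gamma\,\delta_k\left(\|p\|+kb\|f\|\right).
\label{compare}
\end{equation}
The function $(1+R\cT)(p+Rf)$ solves, within each block, the local equation with operator $h_1-w$ and source $f$.

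The limit (\ref{limit}) follows from this comparison. Take the whole sample as one block and $u=\psi$, so that $p=te^{-ikx}$. The amplitude of the incident wave is $1=t-i\mu\sum_ye^{iky}F_y$, with $F=\cT p+\cT\Gamma z$. Without the term in $z$ the right-hand side would be $t/t_1$, where $t_1$ is the transmission amplitude of $h_1-w$. That term is at most $\mu\sqrt N\,\|P\cT\Gamma\|\,\|z\|\le C_\gamma\delta_k|t|$. Thus $|t-t_1|\le C_\gamma\delta_k$ if the sample is $\gamma$-regular. Letting $k\to0$ and then $\gamma\to\infty$, we conclude that $t-t_1\to0$ in probability at fixed $k^2N$.

For the local equation write the solution as $a_+e^{ikx}+a_-e^{-ikx}$. On passing the site $x$ the amplitudes change by $\pm i\mu w_x(a_\pm+e^{\mp2ikx}a_\mp)$. In the variable $\varsigma=x/\xi$, the sums $\mu\sum w_x$ and $\mu\sum w_xe^{2ikx}$ converge as $k\to0$ to independent real and complex Brownian motions $W_0$ and $W$, with $\av{W_0^2}=\av{|W|^2}=\varsigma$. By the standard limit theorem for such recursions \cite{KP}, the transfer matrix converges in distribution, uniformly on bounded intervals, to that of the It\^o equations
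\begin{equation}
da_+=i(a_+\,dW_0+a_-\,d\bar W),\qquad da_-=-i(a_-\,dW_0+a_+\,dW).
\label{sde}
\end{equation}
This process is classical \cite{GV}. Its Lyapunov exponents are $\pm1/2$. The inverse transmission $y=1/T$ is a diffusion with generator $\partial_y\,y(y-1)\,\partial_y$, started at $y=1$, and $\av{T}={\cal F}(\varsigma)$. This proves Eq.~(\ref{limit}). The martingale part of $y$ involves only $dW$. For two different values of $k\sqrt N$ the limiting processes $W$ are independent, so the two transmission coefficients are asymptotically independent.

We turn to long samples, where resonances must be controlled. For an interval $\Lambda$ let $\Delta(\Lambda)$ be the minimum of $\|A\phi\|$ over normalized $\phi$ supported in $\Lambda$. It depends only on the disorder in $\Lambda$, and it can only increase when $\Lambda$ shrinks. Put $s=k^2|\Lambda|$ and $Q(s)=\min(s^\epsilon,1/k)$. We claim that for $Y\ge1$ and $s$ larger than a constant,
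\begin{equation}
\Pr\left(\Delta(\Lambda)<\frac1{Yk|\Lambda|}\right)\le \frac{C\,Q(s)}{Y}+\frac Cs .
\label{wegner}
\end{equation}
Wegner's single-site argument \cite{Wegner} would give $1/k$ in place of $Q$, which diverges at low frequency. We gain the missing factor by averaging over the mean of $w$ in a block (compare Refs.~\cite{CHK,Chul}) and by using the fact that only two waves per block matter.

Let $G=(h-i\eta)^{-1}$, and let $\Phi$ be a nonrandom unit vector supported in a block $B$. If all $w_x$ in $B$ are shifted by $\lambda$, the restriction of $G$ to $B$ takes the form $(D-\lambda)^{-1}$ with $\im D<0$. Hence $\int\im(\Phi,G\Phi)\,d\lambda=\pi$. Along each such line the joint density of the $w_x$ is at most half its total variation. Therefore, uniformly in $\eta>0$,
\begin{equation}
\av{\im(\Phi,G\Phi)}\le\frac\pi2\Big\langle\Big|\sum_{x\in B}\frac{{\cal P}'(w_x)}{{\cal P}(w_x)}\Big|\Big\rangle\le C|B|^{1/2}.
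\label{average}
\end{equation}
For a single site it is enough that the density be bounded.

Set $w=0$ outside $\Lambda$. If $s^\epsilon<1/k$, then $k$ is small. In this case choose $b=\lceil s^{-\epsilon}k^{-2}\rceil$, $\gamma=1/8$ and $\Pi=P$. There are at most $s^{1+\epsilon}$ blocks. By Eq.~(\ref{irregular}) with large $n$, all of them are regular except with probability $C/s$. Equation (\ref{compare}) then gives $\|u-p\|_\Lambda\le\frac14\|p\|+Ckb\|f\|$. Since $\|u-Pu\|_\Lambda\le\|u-p\|_\Lambda$, we obtain the first of the relations
\begin{equation}
\|u\|_\Lambda\le2\|\Pi u\|+\frac Ck\|hu\|,\qquad
\av{{\rm Tr}\,\Pi\,\im G}\le Ck|\Lambda|\,Q(s).
\label{few}
\end{equation}
The second follows from Eq.~(\ref{average}), because $P$ has rank two in each block. If instead $s^\epsilon\ge1/k$, both relations hold with $\Pi=\chi_\Lambda$, by single-site averaging.

Now take $\eta=1/(Yk|\Lambda|)$, so that $\eta/k\le1/s$. Suppose that $\|A\phi\|\le\eta$ for a normalized $\phi$ supported in $\Lambda$. By Eq.~(\ref{ops}), $u=S\phi$ satisfies $\|u\|\le1$, $\|u\|_\Lambda\ge c$ and $\|hu\|\le C\eta$. Outside the exceptional event, Eq.~(\ref{few}) gives $\|\Pi u\|\ge c$. As $u=G(h-i\eta)u$, this forces $\eta^2\|\Pi G\|_\HS^2\ge c$. The mean of the last quantity is $\eta\av{{\rm Tr}\,\Pi\,\im G}\le CQ/Y$, and Eq.~(\ref{wegner}) follows by Markov's inequality.

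The quantity that we shall follow from scale to scale measures how well a wave penetrates to the middle of a segment. For an interval $I$ of $\ell$ sites define
\begin{equation}
X(I)=\sup\left\{\|\phi\|_I:\ \|\phi\|_{(\ell)}\le1,\ A\phi=0\text{ on }5I\right\}.
\end{equation}
It depends only on the disorder in $5I$, although the interaction has infinite range. To estimate it, take such a $\phi$ and a trapezoid $\theta$ that equals one on $3I$ and vanishes outside $5I$. Put $u=S\theta\phi$ and $f=hu$. Then $f=-(2+w)[S,\theta]\phi$, and Eq.~(\ref{cut}) gives
\begin{equation}
\theta\phi=(2+w)u+f,\qquad\|u\|\le\sqrt5,\qquad\|f\|\le\frac C{k\ell},\qquad\|f\|_{2I}\le\frac C{(k\ell)^{2-\epsilon}} .
\label{trunc}
\end{equation}
These relations hold whatever the values of $w$ outside $5I$.

Consider first $k\to0$ with $k^2\ell\to s$. Set $w=0$ outside $5I$ and treat $5I$ as one block. In this limit the cross terms containing $e^{\pm2ikx}$ average out. The squared norm of a local solution on an interval, divided by $\xi$, thus tends to the integral of $|a_+|^2+|a_-|^2$, which is a positive definite form in the initial amplitudes. With probability as close to one as we wish, the block is therefore $\gamma$-regular and $\|(1+R\cT)p\|\ge c\|p\|$ for all $p$, where $\gamma$ and $c$ depend on $s$ and on that probability but not on $k$.

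Equations (\ref{compare}) and (\ref{trunc}) then show that $\|p\|$ stays bounded. They also show that the part of $f$ inside $2I$ contributes $O((k\ell)^{-1+\epsilon})\to0$ to $u$. So on $2I$ the function $u$ differs by $o(1)$ in norm from a solution $\varphi_1$ of $(h_1-w)\varphi_1=0$, and
\[
X(I)\le C\max_{\varphi_1}\frac{\|\varphi_1\|_I}{\|\varphi_1\|_{2I}}+o(1),
\]
with $C$ independent of $s$. By Oseledets' theorem, Eq.~(\ref{sde}) on the whole line has, with probability one, two solutions of magnitude $\exp[\pm\varsigma/2+o(|\varsigma|)]$. Every combination of them grows exponentially in at least one direction. The limiting maximum is thus exponentially small in $s$, and
\begin{equation}
\lim_{s\to\infty}\ \limsup_{k\to0}\ \Pr\left(X(I)>s^{-1/4}\right)=0 .
\label{start1}
\end{equation}

For the remaining frequencies a qualitative statement suffices. For every $k_1>0$,
\begin{equation}
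X(I)\to0\ \text{ in probability as }\ell\to\infty,\ \text{ uniformly for }k_1\le k<\pi .
\label{start2}
\end{equation}
We prove it by the method of rare barriers of Simon and Spencer \cite{SS}. This step is close in spirit to Refs.~\cite{JM,JS}, and we include it to obtain the particular form (\ref{start2}).

The barrier is a weak Bragg grating $w^*_x=\lambda\cos2kx$, with $\lambda$ so small that ${\cal P}>0$ on $[-2\lambda,2\lambda]$. To see that $h_0-w^*$ is invertible, pair the momenta $\pm k+q'$ with $|q'|<\sqrt\lambda$. On each pair the operator is a $2\times2$ matrix. Its diagonal entries are of order $q'$ and of opposite signs, and its off-diagonal entries are $-\lambda/2$ (or $-\lambda$ if $k=\pi/2$). Its singular values are therefore at least $c\lambda$. On the remaining momenta the inverse is $O(\lambda^{-1/2})$, and eliminating them gives a correction of only $O(\lambda^{3/2})$. For $k=\pi$ one simply has $h_0-w^*\le-\lambda$. Invertibility persists under small changes of $k$ and of $w^*$, so finitely many gratings serve for all of $[k_1,\pi]$. In the proof of Eq.~(\ref{start2}) constants may depend on $k_1$.

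Extend the disorder to the whole line, and put
\[
n_x=\im G_{xx}=\eta\|G\delta_x\|^2,\qquad \tau_x=\eta^2\sum_{y\le x<y'}|G_{yy'}|^2 ,
\]
where $\delta_x$ is the unit vector at $x$. Then $\av{n_x}\le C$ and $|\tau_x-\tau_{x-1}|\le\eta n_x$. The identity $[G,\chi]=-G[h_0,\chi]G$, with $\chi$ the indicator of a half-line, gives
\begin{equation}
\sqrt{\tau_0}\le2\sum_{x\le0<y}|(h_0)_{x-y}|\sqrt{n_xn_y}.
\label{tau}
\end{equation}
Let $\cal B$ be the event that $w$ lies within a small fixed distance of $w^*$ on $[-r,r]$, and let $\beta>0$ be its probability. Given $\cal B$, the $w_x$ remain independent, with densities bounded independently of $r$. Hence $\av{n_x|{\cal B}}\le C$.

Let $\tilde w$ equal $w$ on $[-r,r]$ and $w^*$ elsewhere. On $\cal B$ the operator $h_0-\tilde w$ has a bounded inverse. Its commutator with the position operator is bounded as well, so $\tilde u=(h_0-\tilde w)^{-1}\delta_x$ obeys $\sum_y[1+(y-x)^2]|\tilde u_y|^2\le C$. Applying $G$ to $\delta_x=h\tilde u+(w-\tilde w)\tilde u$, and using $\|Gh\|\le1$ and the Schwarz inequality, we get
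\[
n_x\le C\eta+C\sum_{|y|>r}\frac{n_y}{(y-x)^2}\qquad(|x|\le r/2).
\]
The pairs in Eq.~(\ref{tau}) with $|x|>r/2$ or $|y|>r/2$ have total weight $O(r^{-1+\epsilon})$. Hence $\av{\sqrt{\tau_0}\,|\,{\cal B}}\le C(\eta+r^{-1+\epsilon})$.

To remove the conditioning, multiply $\min(1,\tau_0)$ by the average of the indicators of $j$ adjacent disjoint translates of $\cal B$. This average has mean $\beta$ and variance at most $\beta/j$. In each term replace $\tau_0$ by its value at the center of that translate, at a cost of $C\eta jr$ in the mean. The result is
\[
\av{\min(1,\tau_0)}\le C(\eta+r^{-1+\epsilon})+C\eta jr/\beta+(j\beta)^{-1/2}.
\]
Taking $\eta\to0$, $j\to\infty$ and $r\to\infty$ in this order shows that $\tau_0\to0$ in probability as $\eta\to0$. Finally we insert Eq.~(\ref{trunc}) into $u=Gf-i\eta Gu$. With $\tau'$ and $\tau''$ the values of $\tau_x$ at the two ends of $I$,
\[
X(I)\le C\left[\frac{\sqrt{\tau'}+\sqrt{\tau''}+\ell^{-1+\epsilon}}{\eta\ell}+\eta\|G\chi_{5I}\|_\HS+\frac1\ell\right].
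\]
The mean square of the middle term is at most $C\eta\ell$. Letting $\ell\to\infty$ at fixed $\eta\ell$, and then $\eta\ell\to0$, proves Eq.~(\ref{start2}).

We can now carry out the induction, which is a version of multiscale analysis \cite{MSA} with a fixed ratio of scales. Call an interval $I$ of $\ell$ sites good if $X(I)\le\alpha$, where $\alpha$ is small and $\alpha^4k^2\ell\ge1$. Put $Y=c_1/\alpha$, with a constant $c_1<1$ to be chosen; $\alpha$ will always be smaller than $c_1$. Note that $Y(k\ell)^{-1+\epsilon}\le C\alpha^2$.

Suppose that the nine intervals of length $\ell$ that make up $9I$ are good, and that $\Delta(13I)\ge1/(65Yk\ell)$. We claim that
\begin{equation}
A\phi=0\text{ on }13I\quad\Longrightarrow\quad\|\phi\|_{3I}\le C\alpha^2\|\phi\|_{(\ell)} .
\label{twice}
\end{equation}
Normalize $\|\phi\|_{(\ell)}=1$, and let $J$ be one of the three intervals in $3I$. On $5J$ we have $A\chi_{7J}\phi=S(1-\chi_{7J})\phi$, and by Eq.~(\ref{kernel}) the norm of this function on $5J$ is at most $C(k\ell)^{-2+\epsilon}$. The operator $\chi_{5J}A$ has a right inverse of norm $1/\Delta(5J)$, since its adjoint is bounded below by $\Delta(5J)$. So there is a $\phi_1$ with $\|\phi_1\|\le C\alpha^2$ and $A(\chi_{7J}\phi-\phi_1)=0$ on $5J$. As $J$ is good, $\|\phi\|_J\le\alpha\|\phi\|_{7J}+C\alpha^2$. As the seven intervals in $7J$ are good, $\|\phi\|_{7J}\le\sqrt7\,\alpha$. This proves the claim.

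Let $I'$ have $13\ell$ sites. The set $5I'\setminus I'$ consists of four intervals of the form $13I$, two on each side of $I'$. Suppose that $\Delta(5I')\ge1/(65Yk\ell)$, and that on each side one of these intervals, $13I_\pm$, has its nine central parts good. Take a trapezoid $\theta$ with ramps on $I_\pm$. If $A\phi=0$ on $5I'$, then $A\theta\phi=-[S,\theta]\phi$, and Eqs.~(\ref{cut}) and (\ref{twice}) give
\[
\|\phi\|_{I'}\le\frac{\|[S,\theta]\phi\|}{\Delta(5I')}\le CY\alpha^2\|\phi\|_{(\ell)}\le Cc_1\alpha\,\|\phi\|_{(13\ell)} .
\]
We fix $c_1$ so that $Cc_1\le13^{-1/4}$. Then $I'$ is good with the threshold $\alpha'=13^{-1/4}\alpha$, and the product $\alpha^4k^2\ell$ is unchanged. Disjoint intervals $13I$ are independent. The probabilities $p_\ell$ of not being good therefore satisfy
\begin{equation}
p_{13\ell}\le2(9p_\ell)^2+\left[C\alpha\,Q(65k^2\ell)+\frac C{k^2\ell}\right],
\label{recursion}
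\end{equation}
where the bracket comes from Eq.~(\ref{wegner}). The inequality $p_\ell\le1/324$ passes to the next scale whenever the bracket is at most $1/648$.

At low frequency we start from $\ell_0=\lceil s_0/k^2\rceil$ and $\alpha_0=s_0^{-1/4}$. Since $Q(s)\le s^{1/8}$, the bracket is small at all scales when $s_0$ is large. By Eq.~(\ref{start1}) we can choose $s_0$, and then $k_1$, so that also $p_{\ell_0}\le1/324$ for all $k<k_1$. For $k\ge k_1$ we have $Q\le1/k_1$. Here we first choose a small $\alpha_0$ and then, by Eq.~(\ref{start2}), a large $\ell_0$. In both cases $k^2\ell_0\le C$. At every scale $\ell=13^n\ell_0$ we now have $p_\ell\le1/324$, with $\alpha^4\le C/(k^2\ell)$.

To prove Eq.~(\ref{bound}) we may assume that $s=k^2N$ is large. Choose one of the above scales with $k^2\ell$ of order $s^{1-\epsilon}$. The sample contains at least $cs^\epsilon$ disjoint intervals $13I$. Each of them, independently and with probability at least $1/2$, satisfies the hypotheses of Eq.~(\ref{twice}). Except with probability $\exp(-cs^\epsilon)$, at least one does. In Eq.~(\ref{flux}) let $\theta$ rise linearly across its central part $I$. The terms with $|x-y|\le\ell$ involve only sites in $3I$. For $|x-y|=r>\ell$ the sum over $x$ covers $O(r/\ell)$ intervals of length $\ell$. Thus, by Eqs.~(\ref{kernel}) and (\ref{twice}),
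\begin{equation}
\frac T\mu\le \frac C{k\ell}\|\phi\|_{3I}^2+\frac C{(k\ell)^{2-\epsilon}}\|\phi\|_{(\ell)}^2\le\frac{C}{k\ell}\,(k^2\ell)^{-1+\epsilon}\,\|\psi\|_{(\ell)}^2 .
\label{final}
\end{equation}

It remains to bound the amplitude of the scattering state. Let $\Lambda$ be the sample. Outside it $|\psi-gw\psi|\le2$, so $\|\psi\|_{(\ell)}\le2\sqrt N+C\|\psi\|_\Lambda$. By Eq.~(\ref{few}), $\|\psi\|_\Lambda\le2\|\Pi\psi\|$ except with probability $C/s$. Moreover, for $\eta\to0$,
\[
\im G=(1-G_0w)^{-1}\,\im G_0\,(1-wG_0^\dagger)^{-1},\qquad(\im G_0)_{xy}=\mu\cos k(x-y).
\]
It follows that $\|\Pi\psi\|^2\le(2/\mu)\,{\rm Tr}\,\Pi\,\im G$, and hence $\av{\|\Pi\psi\|^2}\le CNs^\epsilon$. We insert this into Eq.~(\ref{final}) and use $T\le1$ on the exceptional events. The result is $\av{T}\cos(k/2)\le Cs^{-1+4\epsilon}$. Since $\epsilon$ can be arbitrarily small, this is Eq.~(\ref{bound}).

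We come to the heat current. When the incoming waves are thermal, with temperatures close to $\Theta$, the thermal conductance is given by the Landauer formula \cite{FHK}
\begin{equation}
K=\int_0^\pi\frac{dk}{2\pi}\,\Omega'(k)\left[\frac{\Omega/2\Theta}{\sinh(\Omega/2\Theta)}\right]^2T(k).
\end{equation}
Substitute $k=2\zeta/(\sigma\sqrt N)$, so that $N/\xi=\zeta^2$. At fixed $\zeta$ and $N\to\infty$, the thermal factor and the ratio $\Omega'(k)/v(N^{-1/2})$ tend to one, and $\av{T}\to{\cal F}(\zeta^2)$. We also have $\Omega'(k)\le Cv(k)\cos(k/2)$. By Eq.~(\ref{bound}), the mean integrand divided by $v(N^{-1/2})$ is therefore at most $C\min(\zeta^{-\epsilon},\zeta^{-2+3\epsilon})$, which is integrable. This is where the uniformity in $k$ is needed. Dominated convergence gives
\[
\frac{\sigma\sqrt N\,\av{K}}{v(N^{-1/2})}\to\frac1\pi\int_0^\infty{\cal F}(\zeta^2)\,d\zeta=\sqrt\pi\int_0^\infty\frac{\lambda}{\sqrt{\lambda^2+1/4}}\,\frac{\sinh\pi\lambda}{\cosh^2\pi\lambda}\,d\lambda .
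\]
An integration by parts and the substitution $u=2\lambda$ turn this into $c_0$. The range $\zeta>\zeta_0$ contributes a mean that is uniformly small for large $\zeta_0$. The variance of the contribution from $\zeta\le\zeta_0$ tends to zero, because $T\le1$ and different $\zeta$ are asymptotically independent. This completes the proof of Eq.~(\ref{heat}).

For the unscreened interaction $v^2(q)\simeq(e^2V_-/\pi^2\kappa)\ln(1/q)$. Restoring the unit of length, we obtain
\begin{equation}
K\simeq\frac{c_0}{\pi\sigma}\left(\frac{e^2V_-}{2\kappa}\right)^{1/2}\left[\frac{\ln(L/L_{int})}{L\,L_{int}}\right]^{1/2}.
\label{coulomb}
\end{equation}
If the interaction is screened, $v(0)$ is finite and Eq.~(\ref{heat}) gives $K\simeq c_0v(0)/(\sigma\sqrt{LL_{int}})$. The known $L^{-1/2}$ law thus holds also with the power-law tail that remains under a gate.

To conclude, we have treated the backscattering of edge waves by a random inter-edge capacitance to all orders, in the presence of the Coulomb interaction. Although this interaction couples the two leads directly, it opens no transparent band at nonzero frequency, and jumps over the disordered region do not contribute to the leading heat current. The Coulomb tail enters that current only through the wave velocity at wavelengths of order $\sqrt{LL_{int}}$. The result is independent of temperature, is the same for all typical samples, and depends on the disorder only through $\sigma^2L_{int}$.

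For a Laughlin state with $\nu=1/n$ the right-hand side of the equations of motion (\ref{H}) acquires a factor $\nu$ \cite{Wen,OF}. All results then hold with $v$ replaced by $\nu v$.

The results refer to the model (\ref{wave}), which contains neither fluctuations of $V+U$ nor an asymmetry between the edges. We do not claim that the exponent in Eq.~(\ref{bound}) is optimal. Anharmonic terms have also been left out, and they are expected to change the length dependence in sufficiently long samples \cite{BPM}. Equation (\ref{coulomb}) should therefore be looked for in strips shorter than the inelastic length, with no gate closer than the relevant wavelength $\sigma\sqrt{LL_{int}}$. Combined with a time-of-flight measurement of $v$, the thermal conductance then gives the strength of the fluctuations of the inter-edge coupling.

\end{document}
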